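\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb, enumerate, tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}

\title{\bf Minimizing the gap between\\ two eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the least possible distance between distinct eigenvalues of a graph on $n$ vertices is $n^{-\Theta(n^2)}$. Our examples consist of two copies of a base graph, and we analyze them with the sign-alternating functions that Tong used to prove divisibility of matching counts. For symmetric matrices with entries in $\{0,\dots,h\}$, the construction gives a distance of $h^{-n^2/8+O(n)}$. This doubles the exponent that Abrams, Landau, Pommersheim and Srivastava obtained with nonsymmetric matrices. For trees of maximum degree 3, the least distance is $2^{-\Theta(n^2)}$. We end by showing that the spectral radii of two connected graphs of bounded degree can also differ by as little as $2^{-\Theta(n^2)}$.
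\end{abstract}

\section{Introduction}

The eigenvalues of a graph are algebraic integers, so two of them that are not equal cannot be arbitrarily close. This paper concerns the problem of how close they can be. For a matrix with at least two distinct eigenvalues, let its \emph{gap} be the least distance between two distinct eigenvalues. For a graph $G$, let $\gap(G)$ be the gap of its adjacency matrix $A_G$. The gap determines how many digits are needed to tell the eigenvalues apart, and lower bounds for it enter the worst-case analysis of algorithms for diagonalization \cite{dkrs}.

For an $n\times n$ integer matrix with entries bounded by $h$, the discriminant argument of Mahler \cite{mahler} shows that the gap is at least $(hn)^{-O(n^2)}$. The classical examples with small gap are symmetric tridiagonal matrices of the kind introduced by Wilkinson \cite{wilkinson}, but for these the exponent is only linear in $n$. Abrams, Landau, Pommersheim and Srivastava \cite{alps} showed that a quadratic exponent does occur. They constructed matrices with entries in $\{0,\dots,h\}$ and gap at most $h^{-n^2/16+o(n^2)}$, and $0$--$1$ matrices with gap at most $2^{-n^2/64+o(n^2)}$. Their examples come from Mignotte's polynomials $x^d-2(ax-1)^2$ \cite{mignotte}. These have at most four real roots, so the method cannot produce symmetric matrices.

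Two problems remain after that work. The first is whether a quadratic exponent is possible for symmetric matrices, and in particular for graphs. The second is whether the truth for $0$--$1$ matrices is $2^{-\Theta(n^2)}$, or $n^{-\Theta(n^2)}$, or something between. We know of no earlier solution to either, and we solve both. The least gap of a graph on $n$ vertices lies between
$$n^{-(1/4+o(1))n^2}\qquad\text{and}\qquad n^{-(1/16-o(1))n^2}.$$
The least gap of a symmetric integer matrix with entries bounded by $h$ is $(hn)^{-\Theta(n^2)}$, uniformly in $h\ge1$. We also find the order of the exponent for regular graphs, for trees of maximum degree 3, and for the distance between the spectral radii of two graphs of bounded degree.

The method comes from Tong's proof that the number of perfect matchings of a ``compound graph'' is divisible by that of its base graph \cite{tong}, a relative of Ciucu's factorization theorem \cite{ciucu}. In a compound graph, corresponding vertices of neighboring copies of the base graph are joined through new vertices called stems. Tong observed that a function taking opposite values on neighboring copies cancels at every stem, so that on such functions the Kasteleyn operator acts as it does on one copy. We apply this to the adjacency operator. It holds an eigenvalue of the base graph exactly in place, while the stem moves a second copy of that eigenvalue very slightly. Wilkinson's examples have the same symmetry. What makes the exponent quadratic is our choice of base graph, which follows Mignotte's principle of producing an exponentially small number and then raising it to a high power. For dense graphs, the small number comes from a theorem of Alon and V\~u \cite{alonvu}.

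We do not determine the constant in the exponent. It would be interesting to know whether the least gap of a graph is $n^{-(c+o(1))n^2}$ for some constant $c$, and if so, where $c$ lies between $1/16$ and $1/4$.

\section{Definition of Mirror Graphs}

A \emph{weighted graph} is a symmetric matrix with nonnegative integer entries and zero diagonal, whose rows and columns we call vertices. A \emph{graph} is a weighted graph with entries $0$ and $1$. We identify vectors with functions on the vertices, and write $e_y$ for the indicator function of a vertex $y$. All edges added in this section have weight 1.

The construction has two ingredients. The \emph{seed} is a connected weighted graph $S$ with a marked vertex $r$, its root. The \emph{barrier} is a connected graph $B$ with two marked vertices $u$ and $v$. The \emph{base graph} $G$ is the disjoint union of $S$ and $B$, together with the edge $ru$.

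Now take two copies of $G$, and add one vertex, the \emph{stem}, adjacent to both copies of $v$. Call the result $H_0$. Let $H_1$ be obtained from $H_0$ by attaching a leaf to the stem. We call $H_0$ and $H_1$ the \emph{mirror graphs} of $S$ and $B$; see Figure~\ref{fig:mirror}. They are connected and have at most $2|S|+2|B|+2$ vertices.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \s in {1,-1}{
  \draw[fill=black!15] (\s*6.4,0) circle (1);
  \draw[fill=black!5] (\s*1.2,-.7) rectangle (\s*4.2,.7);
  \draw (0,0) -- (\s*1.2,0);
  \draw (\s*4.2,0) -- (\s*5.4,0);
  \node at (\s*6.4,0) {$S$};
  \node at (\s*2.7,0) {$B$};
  \node at (\s*.95,.3) {$v$};
  \node at (\s*4.45,.3) {$u$};
  \node at (\s*5.2,.3) {$r$};
  \foreach \x in {1.2,4.2,5.4} \fill (\s*\x,0) circle (2.5pt);
}
\draw[dashed] (0,0) -- (0,1.1);
\fill (0,0) circle (2.5pt);
\draw[fill=white] (0,1.1) circle (2.5pt);
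\node at (0,-.4) {stem};
\end{tikzpicture}
\caption{\label{fig:mirror}The mirror graphs. The leaf is present in $H_1$ and absent from $H_0$.}
\end{figure}

The seed will supply an eigenvalue of $G$ very near an integer, and the barrier will make its eigenvectors extremely small at $v$. In Section~\ref{sec:gap} we deduce that one of the two mirror graphs has a small gap.

\section{Resolvents and Barriers}

We first recall two standard tools and the known lower bound on the gap. We then say what is required of a seed and a barrier, and prove a lemma about the base graph.

For a weighted graph $X$, the \emph{resolvent} is $R_X(x)=(xI-A_X)^{-1}$. The \emph{mass} of an eigenvalue $\lambda$ at a vertex $y$ is $m(\lambda,y)=\sum_f f(y)^2$, where $f$ runs over an orthonormal basis of the eigenspace. By the spectral theorem, the masses at $y$ sum to 1, and
\begin{equation}\label{eq:spectral}
R_X(x)_{yy}=\sum_\lambda\frac{m(\lambda,y)}{x-\lambda}.
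\end{equation}

The second tool is the Schur complement. If $Z$ is invertible, then
$$\det\begin{pmatrix}K&Y\\ Y^T&Z\end{pmatrix}=\det Z\cdot\det(K-YZ^{-1}Y^T).$$
When this is nonzero, the upper left block of the inverse is $(K-YZ^{-1}Y^T)^{-1}$. We refer to passing to $K-YZ^{-1}Y^T$ as \emph{eliminating} the vertices that index $Z$.

The following form of the discriminant bound covers all the classes we consider.

\begin{lemma}\label{lem:lower}
Let $A$ be a symmetric integer matrix of order at most $n$ with at least two distinct eigenvalues. If every row has Euclidean length at most $\kappa\ge1$, then the gap of $A$ is at least $(\mathrm e\kappa)^{-n^2/2}$.
\end{lemma}

\begin{proof}
The distinct eigenvalues $\theta_i$ are the roots of the minimal polynomial, which is monic with integer coefficients. Hence the product of the numbers $(\theta_i-\theta_j)^2$ over $i<j$ is a positive integer. There are fewer than $n^2/2$ of these numbers, and their sum is at most $n\tr A^2\le n^2\kappa^2$. Since $t\le\kappa^2\mathrm e^{t/\kappa^2}$ for all $t\ge0$, the product of all but the smallest is at most $\kappa^{n^2}\mathrm e^{n^2}$. So the smallest, which is the square of the gap, is at least $(\mathrm e\kappa)^{-n^2}$.
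\end{proof}

Fix $\xi\in\{0,1\}$. We say that a seed has \emph{strength $M$ at $\xi$} if $\xi$ is not one of its eigenvalues and $|R_S(\xi)_{rr}|\ge M$. We say that a barrier has \emph{depth $d$ at $\xi$} if it has no eigenvalue in $[\xi-\frac1{16},\xi+\frac1{16}]$, if $R_B(\xi)_{uu}=0$, and if
$$0<|R_B(x)_{uv}|\le(4|x-\xi|)^d\qquad\text{whenever }0<|x-\xi|\le\tfrac1{16}.$$

\begin{lemma}\label{lem:mass}
Suppose that, at $\xi$, the seed has strength $M\ge16$ and the barrier has depth $d\ge1$. Then the base graph has an eigenvalue $\lambda$ with
$$0<|\lambda-\xi|\le1/M\qquad\text{and}\qquad0<m(\lambda,v)\le(4/M)^{2d}.$$
\end{lemma}

\begin{proof}
Eliminating the barrier from $\xi I-A_G$ leaves
$$\xi I-A_S-R_B(\xi)_{uu}\,e_re_r^T=\xi I-A_S.$$
Thus $\xi$ is not an eigenvalue of $G$, and $|R_G(\xi)_{rr}|=|R_S(\xi)_{rr}|\ge M$. By \eqref{eq:spectral}, $R_G(\xi)_{rr}$ is an average of the numbers $1/(\xi-\lambda)$. So some eigenvalue $\lambda$ of $G$ has $m(\lambda,r)>0$ and $0<|\lambda-\xi|\le1/M$.

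Let $f$ be any eigenvector for $\lambda$. On the barrier, the eigenvalue equation reads $(\lambda I-A_B)f|_B=f(r)e_u$, and therefore $f(v)=R_B(\lambda)_{uv}f(r)$. Squaring and summing over an orthonormal basis gives
$$m(\lambda,v)=R_B(\lambda)_{uv}^2\,m(\lambda,r).$$
Since $0<m(\lambda,r)\le1$, the definition of depth gives both bounds on $m(\lambda,v)$.
\end{proof}

\section{The Gap Theorem}\label{sec:gap}

The next lemma converts a small mass into a small gap.

\begin{lemma}[Splitting lemma]
Let $\lambda\ne0$ be an eigenvalue of $G$ whose mass $w=m(\lambda,v)$ satisfies $0<w<1/4$. Then $H_0$ or $H_1$ has gap at most $4|\lambda|w$.
\end{lemma}

Having two mirror graphs to choose from spares us any estimate on the other eigenvalues of $G$.

\begin{proof}
Given a function $f$ on $G$, define a function on $H_i$ which equals $f$ on the first copy, $-f$ on the second copy, and $0$ elsewhere. The two neighbors of the stem have opposite values. So these functions form an invariant subspace, on which $A_{H_i}$ acts as $A_G$. In particular, every eigenvalue of $G$ is an eigenvalue of both mirror graphs.

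Next let $i\in\{0,1\}$, and suppose that $x\neq0$ is not an eigenvalue of $G$ and satisfies
\begin{equation}\label{eq:even}
R_G(x)_{vv}-\frac x2+\frac i{2x}=0.
\end{equation}
Consider the function which equals $R_G(x)e_v$ on both copies, $1$ at the stem, and $1/x$ at the leaf if there is one. It satisfies the eigenvalue equation for $x$ on the copies and at the leaf by construction, and at the stem by \eqref{eq:even}. So $x$ is an eigenvalue of $H_i$.

Put $\delta=4|\lambda|w$. Since $\delta<|\lambda|$, the interval $[\lambda-\delta,\lambda+\delta]$ does not contain $0$. If it contains an eigenvalue of $G$ other than $\lambda$, the first paragraph finishes the proof. Otherwise, by \eqref{eq:spectral}, the left side of \eqref{eq:even} has the form
\begin{equation}\label{eq:pole}
\frac w{x-\lambda}+F_i(x),
\end{equation}
where $F_i$ is continuous and decreasing on the interval. Because $F_1(\lambda)-F_0(\lambda)=1/(2\lambda)$, we can choose $i$ so that
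$$|F_i(\lambda)|\ge\frac1{4|\lambda|}=\frac w\delta.$$

If $F_i(\lambda)<0$, then \eqref{eq:pole} is at most $0$ at $\lambda+\delta$, and it tends to $+\infty$ as $x$ decreases to $\lambda$. If $F_i(\lambda)>0$, then it is at least $0$ at $\lambda-\delta$, and it tends to $-\infty$ as $x$ increases to $\lambda$. In either case \eqref{eq:even} has a solution $x$ with $0<|x-\lambda|\le\delta$. Both $x$ and $\lambda$ are eigenvalues of $H_i$.
\end{proof}

\begin{theorem}[Gap Theorem]
Suppose that, at some $\xi\in\{0,1\}$, the seed has strength $M\ge16$ and the barrier has depth $d\ge1$. Then one of the two mirror graphs has gap at most
$$5\,(4/M)^{2d}.$$
\end{theorem}

\begin{proof}
The eigenvalue given by Lemma~\ref{lem:mass} satisfies $0<|\lambda|\le17/16$. Its mass at $v$ is positive and at most $(4/M)^{2d}\le1/16$. Now apply the splitting lemma.
\end{proof}

\section{Application to Graphs and Trees}

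We now choose seeds and barriers for which both $\log M$ and $d$ grow at least linearly with the number of vertices.

\begin{theorem}[Least gaps]\label{thm:main}
For all sufficiently large $n$, there exist the following, each with at most $n$ vertices:
\begin{enumerate}[(a)]
\item a connected graph with gap at most $n^{-(1/16-o(1))n^2}$;
\item for every integer $h\ge2$, a connected weighted graph with weights at most $h$ and gap at most $h^{-n^2/8+O(n)}$, where the implied constant is absolute;
\item a tree of maximum degree $3$ with gap at most $2^{-n^2/132+O(n)}$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:lower} applies to these three classes with $\kappa=\sqrt n$, $h\sqrt n$ and $\sqrt3$. Their least gaps are therefore
$$n^{-\Theta(n^2)},\qquad(hn)^{-\Theta(n^2)}\qquad\text{and}\qquad2^{-\Theta(n^2)}.$$
For the middle statement we use the better of (a) and (b), noting that $\max(h,\sqrt n)\ge(hn)^{1/3}$.

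The proof needs one lemma for the barriers and one for the seeds. The first barrier is, up to signs, the inverse of a path in the sense of Godsil \cite{godsil}.

\begin{lemma}\label{lem:barriers}
Let $k\ge2$.
\begin{enumerate}[(a)]
\item There is a barrier with $2k$ vertices and depth $2k-2$ at $0$.
\item There is a barrier with $3k$ vertices and depth $k$ at $1$. It is a tree with degrees at most $3$, in which $u$ and $v$ have degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:barriers}]
(a) Take vertices $b_1,\dots,b_k,w_1,\dots,w_k$, and join $b_i$ to $w_j$ when $i\le j$. Let $u=b_1$ and $v=w_k$. The inverse of the upper triangular matrix of ones has $1$ on the diagonal and $-1$ just above it. Hence $C=A_B^{-1}$ is the adjacency matrix of the path $b_1,w_1,b_2,w_2,\dots,b_k,w_k$, with a sign $\pm1$ on each edge. In particular $\|C\|\le2$, so $B$ has no eigenvalue in $(-\frac12,\frac12)$. On this interval
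$$R_B(x)=-\sum_{j\ge0}x^jC^{j+1},$$
and $R_B(0)_{uu}=-C_{uu}=0$.

A walk from one end of the path to the other uses each of the $2k-1$ edges an odd number of times. So $(C^{j+1})_{uv}$ is nonzero exactly when $j$ is even and $j\ge2k-2$, and these entries all have the same sign. For $0<|x|\le\frac1{16}$ it follows that
$$0<|R_B(x)_{uv}|\le\sum_{j\ge2k-2}2^{j+1}|x|^j\le4(2|x|)^{2k-2}\le(4|x|)^{2k-2}.$$

(b) Take a path on $k$ vertices with ends $u$ and $v$. Let $P$ be its adjacency matrix and $\theta_1,\dots,\theta_k\in(-2,2)$ its eigenvalues. At each vertex, hang a path with two new vertices. For $x\ne\pm1$, eliminating the new vertices from $xI-A_B$ leaves $yI-P$, where $y=x-x/(x^2-1)$. Thus
$$\det(xI-A_B)=(x^2-1)^k\prod_j(y-\theta_j)=\prod_j\bigl((x-\theta_j)(x^2-1)-x\bigr).$$
The last expression is valid for all $x$, and is nonzero at $x=1$. If $0<\varepsilon=|x-1|\le\frac1{16}$, then
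$$|y|-2\ge\frac{15}{31\varepsilon}-\frac{17}{16}-2\ge\frac1{4\varepsilon}.$$
So $x$ is not an eigenvalue, and by Cramer's rule $R_B(x)_{uv}=1/\prod_j(y-\theta_j)$. This is nonzero and has absolute value at most $(4\varepsilon)^k$. Finally, $R_B(x)_{uu}=((yI-P)^{-1})_{uu}$ tends to $0$ as $x\to1$, so $R_B(1)_{uu}=0$.
\end{proof}

For the first seed we use the theorem of Alon and V\~u \cite{alonvu}: the largest absolute value of an entry of $W^{-1}$, over all invertible $m\times m$ matrices $W$ with entries $0$ and $1$, is $m^{(1/2+o(1))m}$.

\begin{lemma}\label{lem:seeds}
For all sufficiently large $m$, there exist the following seeds:
\begin{enumerate}[(a)]
\item a graph with at most $2m$ vertices and strength $m^{(1-o(1))m}$ at $0$;
\item for every $h\ge2$, a weighted graph with at most $2m$ vertices, weights at most $h$, and strength $2h^{2m-2}$ at $0$;
\item a tree with $11m+9$ vertices, degrees at most $3$, a root of degree $1$, and strength $4^m$ at $1$.
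\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
Let $W$ be an invertible $m\times m$ matrix and $D$ a symmetric one. Then
$$\begin{pmatrix}0&W\\W^T&D\end{pmatrix}^{-1}=\begin{pmatrix}-(W^{-1})^TDW^{-1}&(W^{-1})^T\\W^{-1}&0\end{pmatrix}.$$
If $y$ is the $j$th column of $W^{-1}$, the $j$th diagonal entry of this inverse is $-y^TDy$. In (a) and (b) we take the block matrix as a weighted graph, root it at vertex $j$, and keep the component of the root. This gives a seed of strength $|y^TDy|$ at $0$.

(a) Choose $W$ by the theorem of Alon and V\~u, and choose the column $y$ to contain an entry with $|y_i|=T=m^{(1/2+o(1))m}$. Some row of $W$ has a $1$ in position $i$, and the product of this row with $y$ is $0$ or $1$. Hence $|y_l|\ge(T-1)/m$ for some $l\ne i$. With $D=e_ie_l^T+e_le_i^T$, we get $|y^TDy|\ge2T(T-1)/m$, as required.

(b) Let $W$ have $1$ on the diagonal, $h$ just above it, and $0$ elsewhere. The last column of $W^{-1}$ has entries $y_i=(-h)^{m-i}$. With $D=h(e_1e_2^T+e_2e_1^T)$, we get $|y^TDy|=2h^{2m-2}$.

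(c) If $1$ is not an eigenvalue of a tree $X$ with root $r$, call $R_X(1)_{rr}$ the \emph{value} of the tree. Suppose we join a new root to the roots of some trees whose values have sum $\sigma\ne1$. Eliminating those trees shows that $1$ is not an eigenvalue of the new tree, and that its value is $1/(1-\sigma)$.

A single vertex has value $1$, so a root with two leaves has value $-1$. Adding a new root gives a tree $U$ with four vertices and value $1/2$. Adding another gives a tree $V$ with five vertices and value $2$.

Suppose a tree has value $-\frac12-t$ with $t>0$. Joining a new root to it and to a copy of $U$ gives the value $1/(1+t)$. Joining another new root to the result and to a copy of $V$ gives the value
$$\frac1{-1-1/(1+t)}=-\frac12-\frac t{4+2t}.$$
These two steps add 11 vertices and replace $t$ by a positive number less than $t/4$. Start from the tree with three vertices, for which $t=1/2$, and perform them $m$ times, so that $0<t<4^{-m}$. Perform the first step once more, and then add a final root of degree 1. The resulting tree has $11m+9$ vertices and value $1+1/t>4^m$. No vertex has more than two children.
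\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a) and (b), put $m=k=\lfloor(n-2)/8\rfloor$. Use the corresponding seed of Lemma~\ref{lem:seeds} and the barrier of Lemma~\ref{lem:barriers}(a). The mirror graphs have at most $8m+2\le n$ vertices, and by the gap theorem one of them has gap at most $5(4/M)^{4m-4}$. In case (a) this is
$$m^{-(4-o(1))m^2}=n^{-(1/16-o(1))n^2}.$$
In case (b) we have $4/M\le h^{-(2m-3)}$, so the gap is at most $5h^{-(2m-3)(4m-4)}=h^{-n^2/8+O(n)}$.

For (c), put $m=\lfloor(n-20)/44\rfloor$ and $k=\lfloor(n-20)/12\rfloor$, and use Lemma~\ref{lem:seeds}(c) and Lemma~\ref{lem:barriers}(b). The mirror graphs are trees of maximum degree 3 with at most $22m+6k+20\le n$ vertices. One of them has gap at most $5\cdot4^{-2k(m-1)}=2^{-n^2/132+O(n)}$.
\end{proof}

Sign-alternating functions also carry these results over to regular graphs, and hence to graph Laplacians. Take two copies of the tree in (c), and say it has $N$ vertices. For each vertex $y$, add $3-\deg y$ stems adjacent to both copies of $y$. This uses $N+2$ stems, which we join by a perfect matching to the vertices of a new cycle of length $N+2$. The result is a connected cubic graph on $4N+4$ vertices. As in the splitting lemma, it has every eigenvalue of the tree. So the least gap of a cubic graph with at most $n$ vertices is $2^{-\Theta(n^2)}$.

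Similarly, let $X$ be the graph in (a), with $N$ vertices. Let $A$ be the adjacency matrix of two disjoint copies of $X$, and $\overline A$ that of the complement. Then $\left(\begin{smallmatrix}A&\overline A\\ \overline A&A\end{smallmatrix}\right)$ is a regular graph on $4N$ vertices. If $A_Xf=\lambda f$, then $g=(f,-f)$ has sum zero, so $\overline Ag=-(1+\lambda)g$. Thus $(g,-g)$ is an eigenvector with eigenvalue $2\lambda+1$. So the least gap of a regular graph with at most $n$ vertices is $n^{-\Theta(n^2)}$.

\section{Spectral Radii}

The eigenvalues found so far lie in the interior of the spectrum. The largest eigenvalue $\rho(X)$ of a connected graph $X$ needs a different construction, since its eigenvector is positive and cannot cancel inside a barrier. We instead let the cancellation occur in the difference between two copies. We compare two graphs that differ only in which copy carries a certain leaf, like the ``siblings'' in Tong's zero-sum lemma \cite{tong}. The copies are crossed as in a 2-lift \cite{bilulinial}. The cancellation is modeled on the destructive interference in a chain of rhombi studied by Vidal, Dou\c cot, Mosseri and Butaud \cite{vidal}, but we arrange for it to happen only at $x=3$.

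To give a vertex a \emph{tuft} is to attach three leaves to it. To give it a \emph{triangle} is to join it to both ends of a new edge. Eliminating the new vertices from $xI-A$ lowers the diagonal entry of the old vertex by
$$\alpha=\frac3x\qquad\text{or}\qquad\beta=\frac2{x-1},$$
respectively. Note that $\alpha-\beta=(x-3)/(x(x-1))$.

Fix $k\ge1$. Take a vertex $c_0$ with a triangle. For $1\le j\le k$, add vertices $a_j,p_j,q_j,b_j,c_j$ and edges
$$c_{j-1}a_j,\quad a_jp_j,\quad a_jq_j,\quad p_jb_j,\quad q_jb_j,\quad b_jc_j.$$
Give each $a_j$ one leaf, each $p_j$ a tuft, and each $q_j$ a triangle. Now take two copies of this graph, marking the second with primes. For every $j$, replace the edges $q_jb_j$ and $q_j'b_j'$ by $q_jb_j'$ and $q_j'b_j$. Give $c_0$ a tuft, and give $c_0'$ a second triangle. Finally, form $X_+$ by attaching a leaf to $c_k$, and form $X_-$ by attaching it to $c_k'$ instead.

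Both graphs are connected and have maximum degree 6. Each has $8k+4$ leaves, $2k+3$ triangles, and $22k+12$ vertices. Let $\varphi_+$ and $\varphi_-$ be their characteristic polynomials.

\begin{lemma}[Sibling lemma]\label{lem:sibling}
For one choice of sign,
$$\varphi_+(x)-\varphi_-(x)=\pm\,x^{8k+3}(x^2-1)^{2k+3}(2x-\alpha-\beta)^k(\alpha-\beta)^{k+1}.$$
\end{lemma}

\begin{proof}
We work with rational functions of $x$. From $xI-A_{X_\pm}$, eliminate the leaves and the new vertices of the triangles, and then the vertices $p_j,q_j,p_j',q_j'$. For both graphs, this takes out of the determinant the factor
$$x^{8k+4}(x^2-1)^{2k+3}(x-\alpha)^{2k}(x-\beta)^{2k}.$$
Put $P=1/(x-\alpha)$ and $Q=1/(x-\beta)$. The remaining matrix has entry $-P$ at the pairs $a_jb_j$ and $a_j'b_j'$, entry $-Q$ at the pairs $a_jb_j'$ and $a_j'b_j$, and entry $-1$ at the surviving edges. Corresponding vertices of the two copies have equal diagonal entries, with two exceptions. The entries at $c_0$ and $c_0'$ differ by $\beta-\alpha$, and those at $c_k$ and $c_k'$ differ by $\mp1/x$.

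Pass to the basis of even vectors $(e_y+e_{y'})/\sqrt2$ and odd vectors $(e_y-e_{y'})/\sqrt2$. The off-diagonal entries among the even vectors form a path $c_0,a_1,b_1,c_1,\dots,c_k$, with entry $-(P+Q)$ at each $a_jb_j$ and $-1$ elsewhere. The odd vectors form the same path with $P-Q$ in place of $P+Q$. The two paths are joined only at $c_0$, by the entry $(\beta-\alpha)/2$, and at $c_k$, by the entry $\mp1/(2x)$.

Thus the off-diagonal entries form a single cycle, and the matrices for $X_+$ and $X_-$ differ only in the sign of one edge of it. In the expansion of the determinant, the only terms affected by this sign are the two rotations of the whole cycle. So the determinants differ, up to sign, by four times the product around the cycle, which is
$$\pm\frac{\alpha-\beta}x\,(P^2-Q^2)^k.$$
The lemma follows because $(x-\alpha)^2(x-\beta)^2(P^2-Q^2)=(\alpha-\beta)(2x-\alpha-\beta)$.
\end{proof}

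To pass from the polynomials to their largest roots, we need an elementary estimate.

\begin{lemma}\label{lem:root}
Let $X$ be a connected graph with $n$ vertices and characteristic polynomial $\varphi$. If $x>\rho(X)$, then $x-\rho(X)\le x^{n-1}\varphi(x)$.
\end{lemma}

\begin{proof}
Number the vertices in order of decreasing distance from a fixed vertex, so that every vertex but the last has a later neighbor. The matrix $xI-A_X$ is positive definite. Let $K_i$ be its leading $i\times i$ block, and put $\Delta_i=\det K_i$ and $\Delta_0=1$. Expanding $K_i^{-1}$ as a geometric series shows that its entries are nonnegative.

For $i<n$, choose a later neighbor of vertex $i$, and let $z$ be the indicator vector of its neighbors among the first $i$ vertices. By positive definiteness,
$$x>z^TK_i^{-1}z\ge(K_i^{-1})_{ii}=\Delta_{i-1}/\Delta_i.$$
Hence $\Delta_{n-1}\ge x^{-(n-1)}$. On the other hand, $\Delta_{n-1}/\varphi(x)=R_X(x)_{nn}\le1/(x-\rho(X))$ by \eqref{eq:spectral}. Combining the two inequalities proves the lemma.
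\end{proof}

\begin{theorem}[Close spectral radii]
The connected graphs $X_+$ and $X_-$, which have $n=22k+12$ vertices and maximum degree $6$, satisfy
$$0<|\rho(X_+)-\rho(X_-)|\le3^{-n^2/242+O(n)}.$$
\end{theorem}

\begin{proof}
Define a positive function $\psi$ on either graph by setting, in both copies,
$$\psi(c_j)=3^{-j},\qquad\psi(a_j)=3\cdot3^{-j},\qquad\psi(p_j)=\psi(q_j)=\tfrac52\cdot3^{-j},\qquad\psi(b_j)=2\cdot3^{-j}.$$
A leaf receives one third of the value of its neighbor. The two new vertices of a triangle each receive half the value of the old vertex. In this way a tuft or a triangle at $y$ contributes exactly $\psi(y)$ to $(A\psi)(y)$.

The equation $A\psi=3\psi$ then holds at the leaves and at the new vertices of the triangles. After division by $3^{-j}$, it reads $3+5+1=9$ at $a_j$, it reads $3+2+\frac52=\frac{15}2$ at $p_j$ and $q_j$, it reads $5+1=6$ at $b_j$, and it reads $2+1=3$ at $c_j$ for $0\le j<k$. At $c_k$ and $c_k'$, the difference $3\psi-A\psi$ is positive and at most $3^{-k}$.

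Taking the inner product of $3\psi-A\psi$ with the positive eigenvector shows that the spectral radius is less than 3. Also $\psi^T(3I-A)\psi\le2\cdot9^{-k}$ and $\|\psi\|^2\ge2$. Therefore both spectral radii lie in the interval $[3-9^{-k},3)$.

On this interval, $0<|\alpha-\beta|\le9^{-k}$, while $x$, $x^2-1$ and $2x-\alpha-\beta$ all lie between $1$ and $8$. So the sibling lemma gives
$$0<|\varphi_+(x)-\varphi_-(x)|\le9^{-k^2+O(k)}.$$
The first inequality shows that the two spectral radii are distinct. Let $x$ be the larger one, and apply Lemma~\ref{lem:root} to the graph with the smaller one. The characteristic polynomial of the other graph vanishes at $x$, so
$$|\rho(X_+)-\rho(X_-)|\le3^{n-1}|\varphi_+(x)-\varphi_-(x)|\le9^{-k^2+O(k)}=3^{-n^2/242+O(n)}.\qedhere$$
\end{proof}

For graphs of bounded degree this exponent has the right order, by Lemma~\ref{lem:lower} applied to the disjoint union of the two graphs. Without a bound on the degree, that lemma gives only $n^{-O(n^2)}$. We leave open whether two spectral radii can be as close as $n^{-\Omega(n^2)}$, as two interior eigenvalues can.

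\end{document}
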